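\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hy}{\hat y}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ext}{ext}

\begin{document}
\title{\bf Optimal Sparse Representer Theorems in Reproducing Kernel Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
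\maketitle

\begin{abstract}
Representer theorems express a function learned from $n$ data in a reproducing kernel Banach space (RKBS) by at most $n$ kernel sections. We determine how many sections are really used. For minimum norm interpolation (MNI), we replace the two sufficient conditions of Wang, Xu and Yan by one that is necessary and sufficient, and we show that generic data require a number of sections proportional to $n$. Regularization behaves differently. For the squared loss and Gaussian noise, we bound the expected number of sections in the extreme solutions by an explicit Gaussian complexity of the space. For every kernel with a $d$-dimensional Lipschitz parameter and every choice of sampling functionals, this bound is attained up to the factor $3(d+1)$. A second sharp inequality treats more general convex losses and independent noise with bounded densities. As consequences, the bound $n$ improves to the order $n^{d/(2d+3)}$ for shallow ReLU networks and to the order $(\log n/\log\log n)^d$ for the Gaussian kernel on $\R^d$. Both orders are optimal, and the second can fail without noise.
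\end{abstract}

\section{Introduction}

The aim of this paper is to determine how many kernel terms a learning solution in an RKBS contains. RKBSs \cite{ZXZ} are attractive hypothesis spaces because their norms can be of $\ell_1$ type, and the cost of storing and evaluating a learned function is proportional to its number of terms.

By a \emph{term} we mean a scalar multiple of a kernel section $K(\cdot,x')$. As in \cite{WXY}, a solution learned from $n$ data is sparse if it is a sum of fewer than $n$ terms. We count the terms of exact solutions, not of approximations to them.

The learning models are the MNI problem and the regularization problem. For both, the representer theorems of \cite{Boyer,BC} give $n$ terms. This remains the bound in use for integral RKBSs and shallow networks \cite{BDRV,OP,PN}; see \cite{DBC} for recent results on the finiteness and stability of the support. Wang, Xu and Yan \cite[Theorems 10 and 12]{WXY} replaced $n$ by the rank of a matrix built from a dual solution. They assume that certain faces of the unit ball have finitely many extreme points, all of them signed kernel sections, and that the norm is a multiple of the $\ell_1$ norm on the span of the sections. An example there shows that the rank can be less than $n$, but no estimate of it is given.

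Our route is as follows. We first remove the finiteness and the $\ell_1$ hypothesis, and show that what remains is necessary. A dimension count then shows that interpolation of generic data is never much sparser than $n$. Our main results concern regularization. We prove that, for almost all data, both the rank and the number of terms agree with the divergence of the fitted values up to a factor $d+1$, where $d$ is the dimension of the kernel parameter. For Gaussian noise this leads to matching upper and lower bounds, valid for each set of sampling functionals (Theorem \ref{thm:main}). In particular, regularization yields $o(n)$ terms exactly when the Gaussian complexity of the unit ball tends to zero. Using all principal minors of the derivative in place of its trace, we obtain a bound that requires only that the data be independent with bounded densities (Theorem \ref{thm:density}). Finally we compute the optimal orders for the ReLU and Gaussian kernels.

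Two lines of earlier work are close to ours. The first concerns degrees of freedom. Meyer and Woodroofe \cite{MW} used Stein's identity to bound the expected dimension of the active face in shape-restricted regression, and the divergence of the Lasso was identified with its support size in \cite{Dossal,TT}. Under nondegeneracy assumptions, Poon and Peyr\'e \cite{PP} computed the divergence over measures and bounded it by $d+1$ times the number of atoms. The second line concerns maximum likelihood over mixing distributions. For Gaussian mixtures, Polyanskiy and Wu \cite{PW} obtained $O(\log n)$ atoms on the line, and Han, Shen and Wu \cite{HSW} recently obtained the optimal order $(\log n/\log\log n)^d$ on a cube. Closest in method is Jiang \cite{Jiang}. For a likelihood with Gamma-distributed weights, the support of extreme maximizers is bounded there in terms of the dimension of a subspace that approximates all fitted vectors to high accuracy. That proof converts atoms into eigenvalues of a Hessian and applies the area formula, and our Proposition \ref{prop:D} uses the same two ideas. These likelihood results neither imply nor follow from ours. What is new here is the two-sided bound for a general RKBS, the volume inequality, and the resulting optimal orders for regression.

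Section 2 fixes the setting. Sections 3 and 4 treat the MNI and regularization problems. Section 5 examines $\ell_1(\N)$, and Section 6 the measure space with the ReLU and Gaussian kernels. Section 7 states what remains open. Appendix A proves the properties of the derivative of the fit, and Appendix B proves the estimates for the two kernels.

\section{Learning in RKBSs}

In this section we describe the two learning problems, attach a convex body in $\R^n$ to them, and state our assumptions.

Let $\cB$ be an RKBS on $X$, that is, a Banach space of functions on $X$ with continuous point evaluations. We suppose that $\cB$ has a pre-dual space $\cB_*$ and write $B_0$ for the closed unit ball of $\cB$. Let $K:X\times X'\to\R$ be a kernel whose sections $K(\cdot,x')$ belong to $\cB$. Put $\N_n:=\{1,\dots,n\}$, fix linearly independent $\nu_j\in\cB_*$, $j\in\N_n$, and define
\[
\cL f:=[\ip{\nu_j}{f}:j\in\N_n],\qquad \nu_p:=\sum_{j\in\N_n}p_j\nu_j,\qquad h(p):=\|\nu_p\|_{\cB_*}\quad(p\in\R^n).
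\]
The set $\cA:=\cL(B_0)$ is a symmetric convex body in $\R^n$. Its support function is $h$, and its gauge is
\begin{equation}\label{MNI}
\|y\|_\cA=\min\{\|f\|_\cB:\cL f=y\}.
\end{equation}
This minimization is the MNI problem, and $\mathrm S(y)$ denotes its solution set. For $\lambda>0$ and a convex loss $\psi:\R\to[0,\infty)$, the regularization problem is
\begin{equation}\label{REG}
\min\{\cQ(y-\cL f)+\lambda\|f\|_\cB:f\in\cB\},\qquad \cQ(e):=\sum_{j\in\N_n}\psi(e_j).
\end{equation}
The \emph{squared loss} is $\psi(t)=t^2/2$. Both solution sets are nonempty, convex and weakly$^*$ compact. Each is therefore the weak$^*$ closed convex hull of its extreme points, which we call extreme solutions.

For $p\ne0$, let
\[
F_p:=\partial\|\cdot\|_{\cB_*}(\nu_p)=\{f\in B_0:\ip{p}{\cL f}=h(p)\},\qquad r(p):=\dim\operatorname{span}\cL(F_p).
\]
Then $F_p$ is a face of $B_0$, and $\cL(F_p)$ is the face of $\cA$ exposed by $p$. The latter lies in a hyperplane that misses the origin, so its dimension is $r(p)-1$. Our first assumption turns extreme points into terms.

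\medskip
(H1) For each $p\neq0$, every extreme point of $F_p$ is a scalar multiple of a kernel section.

\medskip
\noindent The second is needed only for lower bounds. Here $d\ge0$ is an integer, and $d=0$ means that the set is countable.

\medskip
(H2) The set $\{\cL K(\cdot,x'):x'\in X'\}$ is a countable union of Lipschitz images of compact subsets of $\R^d$.

\medskip
Let $\tau(z)$ be the least number of vectors $\cL K(\cdot,x')$ whose span contains $z\in\R^n$. Any $f$ with $\cL f=z$ needs at least $\tau(z)$ terms. For $I\subset\N_n$, we write $P_I$ for the projection onto $\R^I$ and $\vol$ for Lebesgue measure on $\R^I$.

\begin{lemma}\label{lem:null}
If (H2) holds, then $\Sigma_k:=\{z:\tau(z)\le k\}$ is $\sigma$-compact, and $\vol(P_I\Sigma_k)=0$ whenever $|I|>k(d+1)$.
\end{lemma}
\begin{proof}
Each term is described by one coefficient and $d$ parameters. Hence $\Sigma_k$ and $P_I\Sigma_k$ are countable unions of Lipschitz images of compact subsets of $\R^{k(d+1)}$.
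\end{proof}

\section{Sparse Representer Theorem for MNI}

This section characterizes when extreme interpolants are short sums of terms, and then shows that the number of terms is generically of order $n$.

Let $y\ne0$. We call $p\ne0$ a \emph{dual vector} for $y$ if $\ip py=h(p)\|y\|_\cA$. Dual vectors exist, and up to positive factors the $\nu_p$ are the dual elements $\hat\nu$ of \cite{WXY}. Let $G_y$ be the smallest face of $\cA$ containing $y/\|y\|_\cA$, and put $s(y):=\dim G_y+1$. For every dual vector $p$ we have $G_y\subset\cL(F_p)$, and so $s(y)\le r(p)\le n$.

We use the theorem of Dubins \cite{Dubins}: an extreme point of the intersection of a compact convex set $F$ with $m$ hyperplanes is a convex combination of at most $m+1$ extreme points of $F$. Applying it to a face follows \cite{Boyer}.

\begin{theorem}\label{thm:MNI}
Assumption (H1) holds if and only if, for all $y\neq0$, every $\hat f\in\ext\mathrm S(y)$ has the form
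\begin{equation}\label{rep}
\hat f=\sum_{j\in\N_M}\alpha_jK(\cdot,x_j'),\qquad M\le s(y),\qquad \sum_{j\in\N_M}|\alpha_j|\,\|K(\cdot,x_j')\|_\cB=\|\hat f\|_\cB .
\end{equation}
In that case the terms can be taken to be positive multiples of extreme points of $F_p$, for any dual vector $p$.
\end{theorem}
\begin{proof}
Assume (H1), and scale so that $\|y\|_\cA=1$. The set $F:=B_0\cap\cL^{-1}(G_y)$ is a weakly$^*$ compact face of $F_p$. Since $\cL(F)$ has dimension $s(y)-1$, the set $\mathrm S(y)=F\cap\cL^{-1}(y)$ is cut out of $F$ by $s(y)-1$ hyperplanes. Thus $\hat f$ is a convex combination of at most $s(y)$ extreme points of $F$. These are extreme in $F_p$ and have norm one, which gives \eqref{rep}.

Conversely, let $u\in\ext F_p$. Then $u\in\ext B_0$, and $y:=\cL u$ satisfies $\|y\|_\cA=1$. Hence $u\in\ext\mathrm S(y)$. Formula \eqref{rep} writes $u$ as a convex combination of multiples of sections of norm one. Being extreme in $B_0$, $u$ equals one of them.
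\end{proof}

Theorem \ref{thm:MNI} contains \cite[Theorem 10]{WXY}. Assumption (A1) of that paper implies (H1), and it makes $\cL(F_p)$ the convex hull of signed columns of the matrix $\mathbf L_{\hat\nu}$ defined there. Thus $s(y)\le r(p)\le\operatorname{rank}\mathbf L_{\hat\nu}$, and the last inequality is an equality when superfluous columns are omitted. The $\ell_1$ assumption (A2) is not needed. For a convex loss and a strictly increasing convex regularizer, an extreme regularized solution $\hat f$ is extreme in $\mathrm S(\cL\hat f)$ \cite[Lemma 11]{WXY}, so the same improvement applies to it.

No choice of norm makes generic interpolants much sparser.

\begin{proposition}\label{prop:generic}
If (H2) holds, then for almost every $y\in\R^n$, every $f\in\cB$ with $\cL f=y$ needs at least $n/(d+1)$ terms.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:null} with $I=\N_n$.
\end{proof}

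\section{Sparse Representer Theorems for Regularization Problems}

We now estimate the rank for problem \eqref{REG}. We first compare it with the derivative of the fitted values. We then treat Gaussian noise, and after that noise with bounded densities. Assumption (H1) is in force throughout this section.

We call $\psi$ \emph{regular} if it is twice continuously differentiable with $\psi''>0$, and we suppose this until Section 6. All solutions of \eqref{REG} then have the same fitted vector $\hy=\hy(y)$, the unique minimizer of $\cQ(y-z)+\lambda\|z\|_\cA$. The solution set is $\mathrm S(\hy)$, and all solutions have norm $\|\hy\|_\cA$. A vector $z$ equals $\hy(y)$ if and only if $p:=\nabla\cQ(y-z)$ lies in $\lambda\,\partial\|\cdot\|_\cA(z)$, that is,
\begin{equation}\label{KKT}
h(p)\le\lambda,\qquad \ip pz=\lambda\|z\|_\cA .
\end{equation}
Write $p(y):=\nabla\cQ(y-\hy)$. If $\hy\ne0$, then $h(p(y))=\lambda$ and $p(y)$ is a dual vector for $\hy$. We define
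\[
\rho(y):=r(p(y))\ \text{ if }\hy\ne0,\qquad \rho(y):=0\ \text{ if }\hy=0 .
\]
This is a Borel function, since $\hy$ is continuous and each set $\{p\neq 0:r(p)\ge k\}$ is $\sigma$-compact. By Theorem \ref{thm:MNI}, \emph{every extreme solution is a sum of at most $\rho(y)$ terms, and every solution needs at least $\tau(\hy)$ terms}. We shall bound $\rho$ from above and $\tau$ from below.

The next proposition is proved in Appendix A. We denote by $D=D(y)$ the derivative of $\hy$, and by $D_{II}$ its principal submatrix indexed by $I$.

\begin{proposition}\label{prop:D}
The map $\hy$ is locally Lipschitz, and the following statements hold.
\begin{enumerate}
\item Wherever $D$ exists, it is conjugate by a diagonal matrix to a symmetric matrix with eigenvalues in $[0,1]$. The eigenvalue $1$ has multiplicity at least $\rho(y)$. For the squared loss, $D$ is itself symmetric.
\item If $\emptyset\neq I\subset\N_n$ and $Z\subset\R^n$ is $\sigma$-compact, then for almost every value of the coordinates outside $I$,
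\[
\int_{\R^I}\det D_{II}(y)\,\one_{\{\hy(y)\in Z\}}\,dy_I\le\vol(P_IZ).
\]
\end{enumerate}
\end{proposition}

By statement 1, the principal minors of $D$ are nonnegative. The sum of those of order $m$ is the $m$-th elementary symmetric function of the eigenvalues. Hence
\begin{equation}\label{minors}
\binom{\rho(y)}m\le\sum_{|I|=m}\det D_{II}(y),\qquad m\in\N_n .
\end{equation}

\begin{proposition}\label{prop:sandwich}
For almost every $y$ we have $\tau(\hy)\le\rho(y)\le\tr D(y)$. If (H2) holds, then also $\tr D(y)\le(d+1)\tau(\hy)$ for almost every $y$.
\end{proposition}
\begin{proof}
The bound $\rho\le\tr D$ is \eqref{minors} with $m=1$. Assume (H2) and let $q:=k(d+1)<n$. By Lemma \ref{lem:null} and Proposition \ref{prop:D} with $Z=\Sigma_k$, all principal minors of order $q+1$ vanish almost everywhere on $\{\tau(\hy)\le k\}$. There $D$ has at most $q$ nonzero eigenvalues, so $\tr D\le q$. If $q\ge n$, this bound is trivial.
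\end{proof}

Let $g$ be a standard Gaussian vector in $\R^n$. For $\eta,R\ge0$, define
\[
\Phi(\eta):=\E\min\{\|g-q\|_2^2:h(q)\le\eta\},\qquad \cC(R):=\min_{\eta\ge0}\{\Phi(\eta)+\eta R\}.
\]
Expected squared distances of this kind are familiar from risk bounds for convex denoising \cite{OH}. The function $\Phi$ is continuous and nonincreasing, with $\Phi(0)=n$. The function $\cC$ is nondecreasing, $\cC\le n$, and $\cC(tR)\le t\,\cC(R)$ for $t\ge1$. Our main theorem says that $\cC$ is the correct replacement for $n$.

\begin{theorem}\label{thm:main}
Consider the squared loss and data $y=z+\sigma g$, where $z\in\R^n$ and $\sigma>0$. Let $\bar R:=\E\|\hy\|_\cA$ be the expected norm of the solutions.
\begin{enumerate}
\item For all $z$ and $\lambda$, we have $\E\rho(y)\le3\,\cC(\bar R/\sigma)$.
\item If (H2) holds, then for every $R>0$,
\[
\frac{\cC(R/\sigma)}{d+1}\le\sup\E\tau(\hy)\le\sup\E\rho(y)\le3\,\cC(R/\sigma),
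\]
where the suprema run over all $z$ and $\lambda$ for which $\bar R\le R$.
\item If $R>0$, $z=\cL f_0$ with $\|f_0\|_\cB\le R$, and $\lambda\ge2\sigma^2\cC(R/\sigma)/R$, then $\E\rho(y)\le10\,\cC(R/\sigma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Dividing $y$, $\lambda$ and $R$ by $\sigma$, we may assume that $\sigma=1$. For $w,\Delta\in\R^n$, $c>0$ and $h(q)\le\eta$, completing the square gives
\begin{equation}\label{square}
2c\ip w\Delta-\|\Delta\|_2^2\le c^2\|w-q\|_2^2+2c\eta\|\Delta\|_\cA .
\end{equation}
Here $p(y)=y-\hy$. By \eqref{KKT}, $p(y)$ is the Euclidean projection of $y$ onto $\{h\le\lambda\}$. Thus $\hy$ is Lipschitz, and Stein's identity \cite{Stein} gives $\E\tr D=\E\ip g\hy$.

We first prove statement 1. Let $g'$ be an independent copy of $g$, and put $\Delta:=\hy(z+g)-\hy(z+g')$. The vector $w:=(g-g')/\sqrt2$ is standard Gaussian. Monotonicity of the subdifferential gives $\|\Delta\|_2^2\le\sqrt2\ip w\Delta$. Applying \eqref{square} with $c=\sqrt2$ and the best $q$, we obtain
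\[
2\,\E\tr D=\sqrt2\,\E\ip w\Delta\le\E\big[2\sqrt2\ip w\Delta-\|\Delta\|_2^2\big]\le2\Phi(\eta)+4\sqrt2\,\eta\bar R .
\]
Minimizing over $\eta$ and using Proposition \ref{prop:sandwich} yields
\begin{equation}\label{upper}
\E\rho(y)\le\cC(2\sqrt2\,\bar R)\le3\,\cC(\bar R).
\end{equation}

In statement 2, only the first inequality remains to be proved. Take $z=0$. By \eqref{KKT}, $\ip g\hy=\|\hy\|_2^2+\lambda\|\hy\|_\cA$, and $\|\hy\|_2$ is the distance from $g$ to $\{h\le\lambda\}$. Therefore
\[
(d+1)\,\E\tau(\hy)\ge\E\tr D=\Phi(\lambda)+\lambda\bar R\ge\cC(\bar R).
\]
Since $\|\hy\|_\cA\le\|g\|_\cA$, dominated convergence shows that $\bar R$ is continuous in $\lambda$, with limit $\E\|g\|_\cA$ at $0$ and limit $0$ at infinity. If $R<\E\|g\|_\cA$, we choose $\lambda$ with $\bar R=R$. Otherwise every $\lambda$ is admissible, and $\Phi(\lambda)\to n\ge\cC(R)$ as $\lambda\to0$.

For statement 3, put $\Delta:=\hy-z$, so that $p(y)=g-\Delta$. The subgradient inequality, followed by \eqref{square} with $c=1/2$ and $\eta=\lambda/2$, gives
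\[
\lambda\bar R\le\lambda R+\E\big[\ip g\Delta-\|\Delta\|_2^2\big]\le\lambda R+\tfrac14\Phi(\lambda/2)+\tfrac\lambda2(\bar R+R).
\]
A minimizer $\eta$ in the definition of $\cC(R)$ satisfies $\eta\le\cC(R)/R\le\lambda/2$. Hence $\Phi(\lambda/2)\le\cC(R)\le\lambda R/2$. It follows that $\bar R\le13R/4$, and the first inequality in \eqref{upper} completes the proof.
\end{proof}

The proof shows that, for a given expected norm, pure noise produces the least sparse solutions up to a constant factor. To estimate $\cC$ we use the following lemma.

\begin{lemma}\label{lem:Phi}
Let $\cE$ be a subspace of $\R^n$. If $U:=\{q\in\cE^\perp:h(q)\le\eta\}$ has standard Gaussian measure at least $e^{-u}$ in $\cE^\perp$, then $\Phi(\eta)\le\dim\cE+2u+1$.
\end{lemma}
\begin{proof}
Let $\delta$ be the distance from $U$ to the projection of $g$ onto $\cE^\perp$. Then $\Phi(\eta)\le\dim\cE+\E\delta^2$. As $\delta$ is a $1$-Lipschitz function of $g$, its variance is at most $1$, and Gaussian concentration gives $e^{-u}\le\Pb(\delta=0)\le e^{-(\E\delta)^2/2}$.
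\end{proof}

This gives a criterion for an RKBS to promote sparsity. Let $w_n:=\E h(g)$, so that $w_n/n$ is the Gaussian complexity of $B_0$ on the data.

\begin{corollary}\label{cor:iff}
If $\|\nu_j\|_{\cB_*}\le1$ for all $j$, then
\[
\min\{Rw_n/2,\ w_n^2/(4n)\}\le\cC(R)\le3+2Rw_n .
\]
Consequently, under (H2) and for fixed $R$, $\sigma$ and $d$, the suprema in Theorem \ref{thm:main} are $o(n)$ if and only if $w_n=o(n)$.
\end{corollary}
\begin{proof}
By Markov's inequality, Lemma \ref{lem:Phi} applies with $\cE=\{0\}$, $\eta=2w_n$ and $u=\log2$. This is the upper bound. Since $h\le\sqrt n\|\cdot\|_2$, we have $w_n\le\eta+\sqrt{n\Phi(\eta)}$ for all $\eta$. So either $\eta\ge w_n/2$ or $\Phi(\eta)\ge w_n^2/(4n)$.
\end{proof}

We next drop both the Gaussian distribution and the squared loss.

\begin{theorem}\label{thm:density}
Suppose that $\psi$ is regular and that the coordinates of $y$ are independent, with densities bounded by $\kappa$. Then for all $\lambda,R>0$ and $m\in\N_n$,
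\begin{equation}\label{volume}
\E\left[\binom{\rho(y)}m\one_{\{\|\hy\|_\cA\le R\}}\right]\le(\kappa R)^m\sum_{|I|=m}\vol(P_I\cA).
\end{equation}
In particular, the right-hand side bounds $\Pb(\rho(y)\ge m,\ \|\hy\|_\cA\le R)$.
\end{theorem}
\begin{proof}
Fix $I$ with $|I|=m$ and condition on the coordinates outside $I$. The density of $y_I$ is at most $\kappa^m$. Proposition \ref{prop:D} with $Z=R\cA$ therefore gives
\[
\E\big[\det D_{II}\,\one_{\{\hy\in R\cA\}}\big]\le(\kappa R)^m\vol(P_I\cA).
\]
Sum over $I$ and use \eqref{minors}.
\end{proof}

Comparison with $f=0$ shows that $\|\hy\|_\cA\le R$ whenever $\cQ(y)\le\lambda R$. We also note that Theorem \ref{thm:density} and statement 1 of Theorem \ref{thm:main} hold for a regularizer $\lambda\varphi(\|f\|_\cB)$, with $\varphi$ convex and strictly increasing, once $\rho$ is replaced by $\max\{\rho-1,0\}$. The one change to the proofs is indicated in Appendix A.

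The last result of this section is a lower bound for a prescribed $\lambda$.

\begin{proposition}\label{prop:lower}
Assume (H2) and consider the squared loss. Let $\cE$ be a $k$-dimensional subspace of $\R^n$ on which $\|z\|_2\ge b\|z\|_\cA$, where $b>0$, and let $\lambda\le b^2/2$. For every random vector $\xi$ with a density, there is $f_0\in B_0$ such that the data $y=\cL f_0+\xi$ satisfy $\E\tau(\hy)\ge k/(2(d+1))$.
\end{proposition}
\begin{proof}
Let $P$ be the orthogonal projection onto $\cE$, and let $z$ be uniform on the ball of radius $b$ in $\cE$, independently of $\xi$. This ball lies in $\cA$, so $b\|Pp(y)\|_2\le h(p(y))\le\lambda$ for all $y$. For almost every $\xi$, the Lipschitz field $z\mapsto Pp(z+\xi)$ on $\cE$ has divergence $k-\tr(PD)$ almost everywhere. The ratio of the surface area of the ball to its volume is $k/b$. By the divergence theorem, the mean of this divergence is at most $(k/b)(\lambda/b)\le k/2$. Since $D$ is positive semidefinite, the mean of $\tr D$ over $z$ and $\xi$ is at least $k/2$. Proposition \ref{prop:sandwich} now gives the claim for some $z\in\cA$.
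\end{proof}

\section{Sparse Learning in $\ell_1(\N)$}

We use $\ell_1(\N)$, with pre-dual $c_0(\N)$, to test the sharpness of the preceding results. The kernel sections are the unit vectors $e_j$. Assumption (H1) holds, and (H2) holds with $d=0$.

By Theorem \ref{thm:MNI} and Proposition \ref{prop:generic}, the extreme solutions of the MNI problem have exactly $n$ nonzero entries for almost every $y$. Thus the rank in \cite{WXY} is less than $n$ only on a null set of data. For regularization, Proposition \ref{prop:sandwich} becomes $\tau(\hy)=\rho(y)=\tr D(y)$, which is the Lasso formula of \cite{Dossal,TT}. Theorem \ref{thm:main} then determines the largest expected support size within a factor $3$, for every choice of the $\nu_j$.

Now take $\nu_j=e_j$ and the squared loss, so that $\hy$ is obtained by soft thresholding. The constant in \eqref{volume} cannot be lowered for any $n$ and $m$. Indeed, let $R=1$, $\kappa<1/2$ and $\lambda\ge1/(2\kappa)$. Give each $y_j$ the density $\kappa$ on $\{\lambda\le|t|\le\lambda+1\}$, and spread the remaining mass uniformly on $[-\lambda,\lambda]$. The right-hand side of \eqref{volume} is $\binom nm(2\kappa)^m/m!$. The left-hand side is at least
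\[
\Pb(\rho(y)=m,\ \|\hy\|_1\le1)=\binom nm\frac{(2\kappa)^m}{m!}(1-2\kappa)^{n-m},
\]
and the ratio tends to $1$ as $\kappa\to0$.

Noise cannot be dispensed with. In this example $\cC(1)=O(\sqrt{\log n})$ by Corollary \ref{cor:iff}. Yet the data $y_j=\lambda+1/n$ give a solution of norm one with $n$ nonzero entries.

\section{Sparse Learning in the Measure Space}

In this section we verify (H1) for all spaces generated by measures and extend Theorem \ref{thm:density} to nonsmooth losses. We then find the optimal sparsity for two standard kernels.

Let $X'$ be a locally compact Hausdorff space, and suppose that $K(x,\cdot)\in C_0(X')$ for all $x\in X$. For a finite signed Radon measure $\mu$ on $X'$, put $f_\mu:=\int K(\cdot,x')\,d\mu(x')$. Let $\cB_K$ be the space of these functions, with
\[
\|f\|_{\cB_K}:=\min\{\|\mu\|_{\mathrm{TV}}:f_\mu=f\}.
\]
It is an RKBS, and it is the dual of the closed span of the functions $K(x,\cdot)$ in $C_0(X')$. The data are values at sites $x_j$. Thus $\nu_j=K(x_j,\cdot)$, and $h(p)$ is the maximum of $|\sum_jp_jK(x_j,\cdot)|$.

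\begin{lemma}\label{lem:H1}
The set $\cD:=\{\pm K(\cdot,x'):x'\in X'\}\cup\{0\}$ is weakly$^*$ compact and contains $\ext B_0$. In particular, $\cB_K$ satisfies (H1).
\end{lemma}
\begin{proof}
The map $x'\mapsto K(\cdot,x')$, extended by $0$ at infinity, is weakly$^*$ continuous on the one-point compactification of $X'$. So $\cD$ is compact. It norms the pre-dual, so its weak$^*$ closed convex hull is $B_0$. Milman's converse of the Krein--Milman theorem gives $\ext B_0\subset\cD$.
\end{proof}

Neither the density condition nor the finiteness assumption (A3) of \cite{WXY} is needed. The next result covers, for instance, the absolute, quantile and Huber losses.

\begin{proposition}\label{prop:convex}
Let $\cB=\cB_K$, let $\psi\ge0$ be any convex loss, and let $y$ be as in Theorem \ref{thm:density}. Outside an event whose probability is at most the right-hand side of \eqref{volume}, the inequality $\cQ(y)<\lambda R$ implies that \eqref{REG} has a solution with fewer than $m$ terms.
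\end{proposition}
\begin{proof}
Mollifying $\psi$ and adding $t^2/i$, we obtain regular losses $\psi_i\ge0$ that converge to $\psi$ locally uniformly. Let $\hy_i$ and $\rho_i$ correspond to $\psi_i$. By Fatou's lemma and Theorem \ref{thm:density}, the event that $\rho_i\ge m$ and $\|\hy_i\|_\cA\le R$ for all large $i$ has at most the stated probability.

Take $y$ outside this event with $\cQ(y)<\lambda R$. Then $\|\hy_i\|_\cA\le R$ for large $i$, so $\rho_i<m$ for infinitely many $i$. For these $i$, the extreme solutions lie in the weakly$^*$ compact set
\[
\Big\{\sum_{j<m}\gamma_ju_j:\ u_j\in\cD,\ \gamma_j\ge0,\ \sum_{j<m}\gamma_j\le R\Big\}.
\]
Choose one for each such $i$. The map $\cL$ is weakly$^*$ continuous and the norm is weakly$^*$ lower semi-continuous, so any cluster point solves \eqref{REG} for $\psi$.
\end{proof}

We turn to two kernels in dimension $d\ge1$. The \emph{ReLU kernel} is
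\[
K(x,\theta):=\max\{\theta\cdot\tilde x,0\},\qquad \tilde x:=(x,1),\quad x\in[0,1]^d,\quad \theta\in S^d\subset\R^{d+1}.
\]
Its terms are the neurons of a network with one hidden layer \cite{Bach}. The \emph{Gaussian kernel} is $K(x,x'):=\exp(-\|x-x'\|_2^2/2)$ on $\R^d\times\R^d$. Both satisfy (H2) with this $d$, and for both, distinct sites give linearly independent $\nu_j$. By \emph{grid sites} we mean the $n=N^d$ points of $\{0,1/N,\dots,(N-1)/N\}^d$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $d$. The following estimates are proved in Appendix B.

\begin{lemma}\label{lem:kernels}
\begin{enumerate}
\item For the ReLU kernel, any distinct sites and any integer $k\ge0$, we have $\Phi(C\sqrt n\,2^{-3k/2})\le C2^{kd}$.
\item For grid sites and each integer $t$ with $2\le t\le N/4$, there is a subspace of $\R^n$ of dimension $t^d$ on which $\|z\|_2\ge b\|z\|_\cA$. Here $b^2=cn\,t^{-d-3}$ for the ReLU kernel, and $b^2=n\,t^{-Ct}$ for the Gaussian kernel.
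\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:relu}
Consider the ReLU kernel with the squared loss, and put $\gamma:=d/(2d+3)$.
\begin{enumerate}
\item For any distinct sites, any $\lambda$ and any data $y=z+\sigma g$,
\[
\E\rho(y)\le C\big(1+(n\bar R^2/\sigma^2)^{\gamma}\big).
\]
\item There is $C_1=C_1(d)$ such that $\E\rho(y)\le Cn^\gamma$ for any distinct sites, whenever $\lambda\ge C_1n^\gamma$ and $y=\cL f_0+g$ with $f_0\in B_0$.
\item For grid sites, large $n$ and $\lambda=C_1n^\gamma$, there is $f_0\in B_0$ such that $y=\cL f_0+g$ satisfies $\E\tau(\hy)\ge cn^\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:kernels} gives $\cC(R)\le C(2^{kd}+R\sqrt n\,2^{-3k/2})$. Choosing $2^k$ within a factor $2$ of $\max\{1,(nR^2)^{1/(2d+3)}\}$, we get $\cC(R)\le C(1+(nR^2)^\gamma)$. Statements 1 and 2 now follow from Theorem \ref{thm:main}. For statement 3, take $t:=\lfloor c_1n^{1/(2d+3)}\rfloor$ in Lemma \ref{lem:kernels}. If $c_1$ is small, then $b^2/2\ge C_1n^\gamma$, and Proposition \ref{prop:lower} applies.
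\end{proof}

Since $\gamma<1/2$, the extreme minimizers in statement 2 have $o(\sqrt n)$ neurons on average in every dimension, for every placement of the sites. For the Gaussian kernel the count is far smaller. Put $\Lambda_n:=\log n/\log\log n$.

\begin{theorem}\label{thm:gauss}
Consider the Gaussian kernel. Fix $a,A,\varepsilon>0$, put
\[
m:=2\lceil(8A+12)\Lambda_n\rceil^d,
\]
and let $n$ be large in terms of $a,A,\varepsilon$ and $d$.
\begin{enumerate}
\item Let the sites be distinct with $\|x_j\|_2\le a$, and let the $y_j$ be independent with densities at most $n^A$. For every regular loss and every $\lambda>0$,
\[
\Pb\big(\rho(y)\ge m,\ \|\hy\|_\cA\le n^A\big)\le n^{-m}.
\]
\item For almost every choice of sites and every regular loss, the solution of \eqref{REG} is unique whenever $\rho(y)<m$.
\item For grid sites, the squared loss, any $\lambda\le n^{1-\varepsilon}$ and any noise $\xi$ with a density, there is $f_0\in B_0$ such that $y=\cL f_0+\xi$ satisfies $\E\tau(\hy)\ge c_{d,\varepsilon}\Lambda_n^d$.
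\end{enumerate}
\end{theorem}
\begin{proof}
We first prove statement 1. Let $t:=\lceil(8A+12)\Lambda_n\rceil$, so that $m=2t^d$. For $f\in B_0$ and $\|x\|_2\le a$, the entire function $\zeta\mapsto f(\zeta x)$ is bounded by $e^{a^2|\zeta|^2/2}$. By Cauchy's estimates on $|\zeta|=\sqrt t$, the Taylor polynomial of $f$ of total degree less than $t$ approximates $f(x)$ within
\[
\delta:=2e^{a^2t/2}t^{-t/2}=n^{-4A-6+o(1)}.
\]
These polynomials form a space of dimension at most $m/2$, and $\cA\subset[-1,1]^n$. Hence, for $|I|=m$, the set $P_I\cA$ lies in the ball of radius $\sqrt m$ and within distance $\delta\sqrt m$ of a subspace of dimension $m/2$. Enclosing it in a box gives $\vol(P_I\cA)\le(2\sqrt{m\delta})^m$. Since $\binom nm\le(en/m)^m$, the right-hand side of \eqref{volume} with $\kappa=R=n^A$ is at most $(2e\,n^{1+2A}\sqrt\delta)^m\le n^{-m}$.

For statement 2 we use a dimension count as in \cite{Sontag}; see \cite{Jiang} for its use with mixtures. We claim that, for almost all sites, the vectors $\cL K(\cdot,x')$ for any $m$ distinct points $x'$ are linearly independent. Suppose that a sum $f$ of $k\le m$ terms, with distinct centers and nonzero coefficients, vanishes at all sites. As $f$ is analytic and nonzero, there are multi-indices $\beta_j$ with $\partial^{\beta_j}f(x_j)=0$ and $\nabla\partial^{\beta_j}f(x_j)\ne0$. For fixed $k$ and $\beta_j$, these conditions define a submanifold of codimension $n$ in the space of parameters and sites. Its dimension is $k(d+1)+nd-n<nd$, so its projection to the sites is null. There are countably many choices of $k$ and $\beta_j$, and the claim follows.

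Now let $\hy\neq0$, $\rho(y)<m$ and $p=p(y)$. By \eqref{KKT}, a norm-attaining measure of any solution is supported on $T:=\{x':|\nu_p(x')|=\lambda\}$. For $x'\in T$, one of $\pm K(\cdot,x')$ lies in $F_p$. By the claim, $T$ has at most $\rho(y)$ points and their vectors are independent. So $\hy$ determines the measure. If $\hy=0$, the only solution is $0$.

For statement 3, take $t:=\lfloor c_1\Lambda_n\rfloor$ in Lemma \ref{lem:kernels}, with $c_1$ so small that $t^{Ct}\le n^\varepsilon/2$. Then apply Proposition \ref{prop:lower}.
\end{proof}

By Proposition \ref{prop:convex}, the estimate in the proof of statement 1 also yields a solution with fewer than $m$ terms for every convex loss, except with probability $n^{-m}$, provided that $\cQ(y)<\lambda n^A$.

One may ask whether the analyticity of the Gaussian kernel gives a sublinear bound for all data. For $d\ge2$ it does not. Unbounded support in the likelihood problem was shown in \cite{PS}.

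\begin{proposition}\label{prop:circle}
Consider the Gaussian kernel with $d\ge2$ and the squared loss. Let the sites be the vertices of a regular $n$-gon of circumradius $2$ centered at the origin, let $y=(1,\dots,1)$, and let $\lambda<e^{-2}n$. For large $n$, problem \eqref{REG} has a unique solution. It has norm at most $e^2$ and exactly $n$ terms.
\end{proposition}
\begin{proof}
Let $G:=\sum_jK(x_j,\cdot)$. Since $h(y)\ge G(0)=e^{-2}n>\lambda$, we have $\hy\ne0$. By symmetry and uniqueness, $\hy=\alpha y$ for a scalar $\alpha$, and \eqref{KKT} forces $0<\alpha<1$. Every solution is therefore given by a positive measure on the maximizers of $G$. Its norm is $\alpha n/\max G\le e^2$.

The maximizers lie in the convex hull of the sites, since projecting onto it increases each summand of $G$. In polar coordinates in the plane of the sites, with a site at angle $0$,
\[
G(s,\theta)=ne^{-2-s^2/2}\sum_{k\in\mathbb Z}I_{|k|n}(2s)\cos(kn\theta),
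\]
where the modified Bessel functions $I_l$ are positive on $(0,\infty)$. For $s>0$, the maximum over $\theta$ is thus attained exactly on $(2\pi/n)\mathbb Z$.

The functions $G(s,0)/n$ are Riemann sums, and they converge in $C^2$ on compact sets to $e^{-2-s^2/2}I_0(2s)$. The product formula for $I_0$ reads $I_0(2\sqrt v)=\prod_i(1+v/c_i)$, with $c_i>0$ and $\sum_i1/c_i=1$. As a function of $v=s^2$, the logarithm of the limit therefore has negative second derivative, has slope $1/2$ at $0$, and tends to $-\infty$. So the limit has a unique maximizer, which is positive and nondegenerate. For large $n$, the function $G(\cdot,0)$ then has a unique maximizer $s_n>0$, and $G$ has exactly $n$ maximizers $x_j'$.

The matrix $[K(x_i,x_j')]$ is circulant. Its eigenvalues are positive multiples of $\sum_{l\equiv k\ (\mathrm{mod}\ n)}I_{|l|}(2s_n)>0$. Hence the solution is unique, and its $n$ coefficients are equal and nonzero. No shorter representation exists, because Gaussians with distinct centers are linearly independent.
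\end{proof}

\section{Conclusion}

A single condition characterizes the kernel representation of extreme solutions. Under it, the rank that bounds their length is generically of order $n$ for interpolation, while for regularization with Gaussian noise its largest expected value is $\cC(R/\sigma)$, up to a factor depending only on the dimension of the kernel parameter. Our sublinear bounds require the observed values to have a density, and Proposition \ref{prop:circle} shows that some hypothesis on the data is necessary. We have not determined whether random sites alone suffice, which would cover noiseless regression and classification. For losses that are not regular, we have shown that one solution is sparse, but not that all extreme solutions are.

\appendix
\section*{Appendix A. The Derivative of the Fitted Values}

This appendix proves Proposition \ref{prop:D}. Put $J:=\lambda\|\cdot\|_\cA$, and let primes indicate quantities attached to a second data vector $y'$. Since $p\in\partial J(\hy)$ and $p'\in\partial J(\hy')$,
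\begin{equation}\label{mono}
\ip{p-p'}{\hy-\hy'}\ge0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:D}]
The bound $J(\hy)\le\cQ(y)+J(0)$ shows that $\hy$ is locally bounded. For $y,y'$ in a bounded set, the mean value theorem gives
\[
p-p'=\widetilde W\big((y-y')-(\hy-\hy')\big),
\]
where $\widetilde W$ is diagonal with entries in a fixed compact subset of $(0,\infty)$. Inserting this into \eqref{mono} shows that $\hy$ is locally Lipschitz.

We next prove statement 1. The optimal value $V(y)$ of \eqref{REG} is the infimal convolution of $\cQ$ and $J$. It is convex and has $p(y)$ as a subgradient. As $p$ is continuous, $V$ is $C^1$ and $\nabla V=p$. Let $D$ exist at $y$, and let $W$ be the diagonal matrix with entries $\psi''(y_j-\hy_j)$. Then $p$ has the derivative $W-WD$ at $y$. This is the derivative of a gradient, so it is symmetric. Hence $S:=W^{1/2}DW^{-1/2}$ is symmetric, and $S=D$ for the squared loss. Letting $y'\to y$ along a line in \eqref{mono}, we get $\ip{v-Sv}{Sv}\ge0$ for all $v$. So the eigenvalues of $S$ lie in $[0,1]$.

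Suppose that $\hy\ne0$, and let $\Gamma:=\{z:p\in\partial J(z)\}$, where $p=p(y)$. By \eqref{KKT}, $\Gamma$ is the convex cone generated by $\cL(F_p)$, which has dimension $\rho(y)$. For $z\in\Gamma$, the same optimality condition gives $\hy(y+z-\hy)=z$. Since $\Gamma$ is convex and contains $\hy$, differentiating along the segment from $\hy$ to $z$ yields $D(z-\hy)=z-\hy$. Thus the eigenvalue $1$ has multiplicity at least $\dim\Gamma=\rho(y)$.

It remains to prove statement 2. Fix the coordinates outside $I$, and consider the map $T:y_I\mapsto P_I\hy(y)$. Suppose that $T(y_I)=T(y_I')$. Then \eqref{mono} reads
\[
\sum_{j\notin I}\big(\psi'(y_j-\hy_j)-\psi'(y_j-\hy_j')\big)(\hy_j-\hy_j')\ge0,
\]
where $\psi'$ is the derivative of $\psi$. As it is strictly increasing, each summand is negative unless $\hy_j=\hy_j'$. Therefore $\hy=\hy'$, and $p$ agrees with $p'$ outside $I$.

For $\theta\in[0,1]$, the vector $p^\theta:=(1-\theta)p+\theta p'$ lies in $\partial J(\hy)$. The points
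\[
y^\theta:=\hy+[(\psi')^{-1}(p_j^\theta):j\in\N_n]
\]
form a continuous path from $y$ to $y'$. Along it, the fitted vector and the coordinates outside $I$ are constant. So the fibers of $T$ are connected. A point at which $T$ has an invertible derivative is isolated in its fiber, and hence is the whole fiber. Thus $T$ is injective on the set of such points.

By the theorems of Rademacher and Fubini, for almost every value of the fixed coordinates, the derivative of $T$ equals $D_{II}$ for almost every $y_I$. The area formula \cite{EG} now identifies the integral in statement 2 with the volume of a subset of $P_IZ$.
\end{proof}

For $J=\lambda\varphi(\|\cdot\|_\cA)$ the proof is the same, except that the convex set $\Gamma$ is only known to contain $\|\hy\|_\cA\,\cL(F_p)$. Its dimension is then at least $\rho(y)-1$.

\section*{Appendix B. Estimates for the ReLU and Gaussian Kernels}

This appendix proves Lemma \ref{lem:kernels}. Statement 1 uses a multiscale decomposition of the kind introduced by Matou\v sek for zonoids \cite{Mat}; see also \cite{Siegel}. We need three known results.
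\begin{itemize}
\item If $v_0$ is a function and $v$ ranges over a $d$-dimensional space of functions, the sets $\{v_0+v>0\}$ form a class of VC dimension at most $d$ \cite{WD}.
\item For any probability measure and $0<\epsilon\le1$, such a class has an $\epsilon$-net of size at most $C\epsilon^{-d}$ for the measure of the symmetric difference \cite{Haussler}.
\item The centered Gaussian measure of an intersection of symmetric slabs is at least the product of their measures \cite{Sidak}.
\end{itemize}

\begin{proof}[Proof of statement 1 of Lemma \ref{lem:kernels}]
Give $\R^{d+1}$ the average of the empirical distribution of the $\tilde x_j$ and the uniform distribution on $S^d$. For $\theta,\theta'\in S^d$, let $\delta(\theta,\theta')$ be the measure of the symmetric difference of the half-spaces $\{v:\theta\cdot v>0\}$ and $\{v:\theta'\cdot v>0\}$. Put $\chi_\theta(j):=\one_{\{\theta\cdot\tilde x_j>0\}}$. Then
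\begin{equation}\label{metric}
\|\theta-\theta'\|_2\le2\pi\delta(\theta,\theta'),\qquad \#\{j:\chi_\theta(j)\ne\chi_{\theta'}(j)\}\le2n\,\delta(\theta,\theta').
\end{equation}
Rescaling a nonzero coordinate of $\theta$ to $\pm1$ covers the half-spaces by $2(d+1)$ classes of VC dimension at most $d$. So for each $l\ge0$ there is a $2^{-l}$-net $T_l\subset S^d$ for $\delta$ with $|T_l|\le C2^{ld}$. For $l\ge1$ and $t\in T_l$, choose $t^-\in T_{l-1}$ with $\delta(t,t^-)\le2^{1-l}$.

Let $\Gamma_l$ consist of the vectors
\[
\big[(v\cdot\tilde x_j)(\chi_t(j)-\chi_{t^-}(j)):j\in\N_n\big],\qquad t\in T_l,\quad v\in\{t,2^{-l}e_1,\dots,2^{-l}e_{d+1}\}.
\]
By \eqref{metric}, each has at most $4n2^{-l}$ nonzero entries, and these are at most $C2^{-l}$ in absolute value. For $v=t$, the latter holds because $|t\cdot\tilde x_j|\le|(t-t^-)\cdot\tilde x_j|$ where $\chi_t$ and $\chi_{t^-}$ differ. Thus $\Gamma_l$ has at most $C2^{ld}$ elements, each of norm at most $C\sqrt n\,2^{-3l/2}$. Let $\cE$ be spanned by the vectors $[(v\cdot\tilde x_j)\chi_t(j):j\in\N_n]$ with $t\in T_k$ and $v\in\R^{d+1}$. Then $\dim\cE\le C2^{kd}$.

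Fix $L>k$ with $2^L>2n$. Given $\theta$, choose $t_L\in T_L$ within $2^{-L}$ of it, and put $t_{l-1}:=t_l^-$. Then $\chi_{t_L}=\chi_\theta$. Also $\delta(\theta,t_l)\le2^{1-l}$, so $\|\theta-t_l\|_2\le4\pi2^{-l}$. Consider the identity
\[
K(x_j,\theta)=(\theta\cdot\tilde x_j)\chi_{t_k}(j)+\sum_{l=k+1}^L(\theta\cdot\tilde x_j)\big(\chi_{t_l}(j)-\chi_{t_{l-1}}(j)\big).
\]
The first vector on the right lies in $\cE$. Writing $\theta=t_l+(\theta-t_l)$, we see that the $l$-th summand is a combination of $d+2$ elements of $\Gamma_l$ with coefficients bounded by $4\pi$.

Put $u_l:=\sqrt{2(d+1)(l-k)}$. Let $U$ be the set of $q\in\cE^\perp$ with $|\ip qv|\le u_l\|v\|_2$ for all $v\in\Gamma_l$ and $k<l\le L$. For $q\in U$, the identity gives
\[
h(q)\le C\sqrt n\sum_{l>k}u_l2^{-3l/2}\le C\sqrt n\,2^{-3k/2}.
\]
By the slab inequality, the Gaussian measure of $U$ in $\cE^\perp$ is at least
\[
\prod_{l>k}\big(1-e^{-(d+1)(l-k)}\big)^{|\Gamma_l|}\ge\exp(-C2^{kd}).
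\]
Lemma \ref{lem:Phi} completes the proof.
\end{proof}

\begin{proof}[Proof of statement 2 of Lemma \ref{lem:kernels}]
It suffices to find a $t^d$-dimensional space of functions $f$ with $\|\cL f\|_2\ge b\|f\|_{\cB_K}$. Let $i$ range over $\{0,\dots,t-1\}^d$.

For the ReLU kernel we use the embedding $\|f\|_{\cB_K}\le C\|f\|_{H^{(d+3)/2}(\R^d)}$ for $f\in C_c^\infty(\R^d)$; see \cite{MSX}. We recall the argument. Fourier inversion in polar coordinates gives
\[
f(x)=\int_{S^{d-1}}v_\omega(\omega\cdot x)\,d\omega,\qquad v_\omega(u):=\frac1{2(2\pi)^d}\int_\R\hat f(s\omega)|s|^{d-1}e^{\mathrm isu}\,ds .
\]
Taylor's formula on $[-\sqrt d,\sqrt d]$ writes $v_\omega(\omega\cdot x)$ as an integral of sections, with total mass at most $C\|v_\omega\|_{H^2(\R)}$. By Plancherel's theorem, $\int\|v_\omega\|_{H^2}^2\,d\omega\le C\|f\|_{H^{(d+3)/2}}^2$, which gives the embedding.

Now fix $\phi\in C_c^\infty((0,1)^d)$ equal to $1$ on $[1/4,3/4]^d$, and let $f:=\sum_i\alpha_i\phi(t\,\cdot-i)$. The supports are disjoint, so $\|f\|_{H^j}\le Ct^{j-d/2}\|\alpha\|_2$ for $j=0$ and $j=d+3$. Interpolation gives $\|f\|_{\cB_K}\le Ct^{3/2}\|\alpha\|_2$. Each summand equals $\alpha_i$ at no fewer than $(N/(4t))^d$ sites. Hence $\|\cL f\|_2^2\ge n(4t)^{-d}\|\alpha\|_2^2$, and we may take $b^2=cn\,t^{-d-3}$.

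For the Gaussian kernel, let $f:=\sum_i\alpha_iK(\cdot,i/t)$, so that $\|f\|_{\cB_K}\le\|\alpha\|_1$. Then $e^{\|x\|_2^2/2}f(x)$ is a polynomial in the variables $u_j:=e^{x_j/t}\in[1,e]$, where $x_j$ now denotes a coordinate of $x\in[0,1]^d$. It has degree less than $t$ in each variable, and its coefficients are $\alpha_ie^{-\|i/t\|_2^2/2}$.

With $q:=\lfloor N/t\rfloor$, the sites contain $q^d$ disjoint product grids of $t^d$ points, each with spacing $q/N\ge1/(2t)$. In the variables $u_j$ the spacing is at least $1/(2t^2)$. The coefficients of each univariate Lagrange basis polynomial for these nodes therefore have $\ell_1$ norm at most $(8t^2)^t$. Interpolating on any one of the grids gives
\[
\|\alpha\|_1\le e^dt^d(8t^2)^{dt}\max|f|,
\]
where the maximum is over that grid. Squaring and summing over the $q^d$ grids, we obtain $\|\cL f\|_2^2\ge n\,t^{-Ct}\|\alpha\|_1^2$.
\end{proof}

\end{document}
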